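\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\artanh}{\mathop{\mathrm{artanh}}\nolimits}

\begin{document}

\title{Discrete Klein-Gordon models with domain walls free of the Peierls-Nabarro potential in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct energy-conserving discretizations of the Klein-Gordon equation in any dimension $d\ge2$ in which a static planar kink (domain wall) can have an arbitrary position {\it and an arbitrary orientation}. All these walls have exactly the surface tension of the continuum theory. The construction applies to a general double-well potential and to any lattice spacing. It is second-order accurate, couples only sites of one unit cell, and leaves the phonon spectrum unchanged. On the square lattice, nearest-neighbor bonds suffice, the walls are ground states, and an arbitrarily weak field depins them whatever their orientation. In higher dimensions the last two properties are obtained for small spacings. An explicit square-lattice model is given for the $\phi^4$ theory.
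\end{abstract}

\maketitle

\section{Introduction}

Domain walls in ferroelectrics and magnets, and diffuse interfaces in phase-field computations, are kinks extended over a line or a plane. In an isotropic continuum such a wall can be shifted and rotated at no cost. A lattice breaks both symmetries. The energy comes to depend on the position of the wall, which gives the Peierls-Nabarro potential (PNp) \cite{BK}, and also on its orientation. The resulting pinning is very sensitive to direction \cite{CMV}. For on-site bistable forces on the square lattice, the depinning threshold is generically discontinuous at the lattice axes \cite{HMP}. Pinning is generic in periodic continua as well \cite{FM}.

For chains, many ways of removing the static PNp are known. They include the Bogomol'nyi discretization \cite{Speight}, the inverse method \cite{FZK}, and the momentum-conserving schemes \cite{Kev}. Dmitriev, Kevrekidis and Yoshikawa \cite{DKY} gave a general method based on a two-site version of the first integral, and a related method was found in \cite{BOP}. Later developments can be found in \cite{Review,SK}. These results concern one space dimension, and most of the models do not conserve energy.

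The closest results in higher dimensions come from phase-field modeling. Finel {\it et al.} \cite{Finel} found a lattice energy without pinning for a chosen family of lattice planes, and reduced the remaining anisotropy by tuning the couplings. Fleck, Schleifer and Glatzel \cite{Fleck} removed the pinning of a hyperbolic-tangent profile in all directions by inserting a local estimate of the wall normal into the force. This is done after the energy has been varied, so their scheme does not come with an energy function. The estimate is indeterminate in the vacuum, and they report a residual anisotropy.

In the present work we show that a single smooth lattice energy can be PNp-free for all orientations at once, with a surface tension that is exactly isotropic. We know of no earlier Hamiltonian discretization with either property. The result is a static one. Radiationless motion is a separate question, already for chains \cite{OPB}, and is not addressed here.

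The paper is organized as follows. Section II fixes the notation and states the result. Section III gives the general construction, and Section IV reduces it to nearest-neighbor bonds in two dimensions. Section V relates it to earlier models, and Section VI treats the $\phi^4$ example. Stability and depinning are established in Section VII, and Section VIII concludes.

\section{Setup}

We start from the Lagrangian
\begin{equation}
L=\int_{\mathbb R^d}\Big[\frac12\phi_t^2-\frac12|\nabla\phi|^2-V(\phi)\Big]\dd x .
\end{equation}
The potential is smooth and has two vacua $\phi_-<\phi_+$, with $V(\phi_\pm)=V'(\phi_\pm)=0$ and $V''(\phi_\pm)=m_\pm^2>0$. It is positive between them and analytic near each of them. No symmetry of $V$ is assumed. The continuum walls are $K(z+\nu\cdot x)$, where $z\in\mathbb R$, $|\nu|=1$, and
\begin{equation}
K'=\sqrt{2V(K)},\qquad K(0)=\phi_*\equiv\frac{\phi_-+\phi_+}{2}.
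\end{equation}
Their energy per unit area is $\sigma_0=\int K'^2\dd z=\int_{\phi_-}^{\phi_+}\sqrt{2V}\,\dd\phi$.

The lattice is $x=hn$, $n\in\mathbb Z^d$. We write $T_b\phi_n=\phi_{n+b}$ and $\delta_b=(T_b-1)/h$, and use $T_j$, $\delta_j$ when $b$ is the $j$th unit vector. The reference discretization has the energy density
\begin{equation}
E^0_n=V(\phi_n)+\frac14\sum_bJ_b(\delta_b\phi_n)^2,\qquad
\sum_bJ_b(b\cdot\xi)^2=2|\xi|^2 .
\label{ref}
\end{equation}
Here $b$ runs over the nonzero vectors of $\{-1,0,1\}^d$. The weights $J_b\ge0$ have cubic symmetry and are positive for nearest neighbors. The corresponding Laplacian is $\Delta_h=h^{-2}\sum_bJ_b(T_b-1)$. The ``standard'' weights are $1$ for nearest neighbors and $0$ otherwise.

We look for models of the form
\begin{equation}
\ddot\phi_n=D_n\equiv-\frac{\partial}{\partial\phi_n}\sum_mE_m,\qquad E_n=E^0_n+W_n .
\label{model}
\end{equation}
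They conserve the energy $h^d\sum_n(\dot\phi_n^2/2+E_n)$. A model will be called {\it PNp-free in every direction} if there is a smooth profile $\Phi(z,\nu)$, with $\Phi_z>0$ and $\Phi(\pm\infty,\nu)=\phi_\pm$, such that
\begin{equation}
\phi_n=\Phi(z+h\nu\cdot n,\nu)
\label{wall}
\end{equation}
is a static solution for every $(z,\nu)$ in $M=\mathbb R\times S^{d-1}$. The {\it tension} $\sigma$ is the energy in a ball centered on the wall, divided by the wall area inside the ball, in the limit of large radius. A model is {\it ferromagnetic} if $D_n$ is nondecreasing in each $\phi_m$ with $m\ne n$, and strictly increasing when $m$ is a nearest neighbor of $n$.

Our result is the following. For every $d\ge2$, every $V$ and $J_b$ as above, and every $h_0>0$, there is a correction $W$, defined for $0<h\le h_0$, with these properties.
\begin{itemize}
\item[(i)] $W_n$ is a smooth function of the field on the cell $n+\{0,1\}^d$, invariant under the symmetries of the cell. It vanishes when all these field values are close to one vacuum, so the phonon spectra are unchanged.
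\item[(ii)] On any smooth field, $W$ and the force it produces are $O(h^2)$.
\item[(iii)] The model is PNp-free in every direction, and $\Phi=K+O(h^2)$.
\item[(iv)] Every wall (\ref{wall}) has tension exactly $\sigma_0$.
\item[(v)] For $d=2$ and standard weights, the model can be taken to have nearest-neighbor bonds only and to be ferromagnetic for all $h\le h_0$. For any $d$, it is ferromagnetic for small $h$ if all $J_b>0$.
\end{itemize}

Some conventions will shorten the derivation. Functions on $M$ also depend on $h\in[-h_0,h_0]$, and smoothness is always joint in all variables. We write $f=O(h^2)$ when $f/h^2$ is smooth. A function {\it decays} at $z=+\infty$ or $-\infty$ if it and all its derivatives are $O(e^{-\kappa|z|})$ there, uniformly in $h$ and $\nu$, for a fixed small $\kappa>0$. It is {\it localized} if it vanishes when $|z|$ exceeds a constant. The same terms are used for differential forms on $M$.

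A local lattice expression, evaluated on the wall (\ref{wall}) at $n=0$, becomes a function on $M$. The shift $T_b$ becomes the substitution $z\to z+hb\cdot\nu$. It acts on forms too and commutes with the exterior derivative $\dd$. The operators $\delta_b$ are smooth at $h=0$, and on functions
\begin{equation}
\delta_j=\nu_jA_j\partial_z,\qquad A_jf(z)=\int_0^1f(z+sh\nu_j)\,\dd s .
\label{average}
\end{equation}

The tension will be computed from the rule
\begin{equation}
E=\sum_j\delta_jG_j\quad\Longrightarrow\quad\sigma=\nu\cdot c ,
\label{tension}
\end{equation}
valid when $G_j$ decays at $-\infty$ and $G_j-c_j(\nu)$ decays at $+\infty$. To verify it, sum $h^d\delta_jG_j$ along each lattice line parallel to the $j$th axis in a ball of radius $r$. There are $|\nu_j|h^{1-d}$ lines crossing a unit area of the wall, and each gives $h^{d-1}c_j\,{\rm sgn}\,\nu_j$. The errors come from lines that end near the wall and add up to $O(r^{d-2})$.

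\section{Static PNp-free discretization in $d$ dimensions}

As in the inverse method \cite{FZK}, we choose the profile first and the model afterwards. The new difficulty is that one energy has to serve all orientations and has to remain smooth at the vacua, where all the walls meet. We proceed in four steps:
\begin{itemize}
\item Choose a profile that solves the reference model exactly in both tails.
\item Show that the field on one cell determines $z$ and $\nu$.
\item Write the residual force as a variation plus a lattice divergence, with all terms localized and $O(h^2)$.
\item Read off from this identity the value and the gradient of $W$ on the walls.
\end{itemize}

\subsection{The profile}

The Laplacian multiplies $e^{\xi\cdot x}$ by
\begin{equation}
\ell(\xi)=h^{-2}\sum_bJ_b[\cosh(hb\cdot\xi)-1]
=h^{-2}\sum_bJ_b\Big[\prod_j\cosh(hb_j\xi_j)-1\Big].
\end{equation}
This is a power series in $\xi_1^2,\dots,\xi_d^2$ with nonnegative coefficients and leading term $|\xi|^2$. Hence $\partial\ell/\partial\xi_j$ is $\xi_j$ times a positive function, and $\ell(k\xi)\ge k^2\ell(\xi)$ for $k\ge1$. The equation $\ell(\mu\nu)=m_-^2$ defines a smooth decay rate $\mu(h,\nu)>0$.

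We seek the left tail as $\phi_-+P(e^{\mu z})$, with $P(u)=u+\sum_{k\ge2}p_ku^k$. Put ${\cal V}(w)=V'(\phi_-+w)-m_-^2w$. The static reference equation gives the recursion
\begin{equation}
p_k=\lambda_k\,[u^k]\,{\cal V}(P(u)),\qquad
0<\lambda_k\equiv\frac1{\ell(k\mu\nu)-m_-^2}\le\frac1{3m_-^2},
\label{recursion}
\end{equation}
where $[u^k]$ extracts a Taylor coefficient. By induction, $p_k$ is a polynomial of degree less than $k$ in $\lambda_2,\dots,\lambda_k$. Let $\bar{\cal V}$ be ${\cal V}$ with its Taylor coefficients replaced by their moduli. The sum of the moduli of the monomials of $p_k$ is bounded by the $k$th coefficient of the analytic solution of $\bar P=u+\bar{\cal V}(\bar P)/(3m_-^2)$, and hence by $C^k$.

All derivatives of $(\cosh x-1)/x^2$ are bounded by $\cosh x$. Derivatives of order $r$ in $(h,\nu)$ therefore satisfy, in turn,
\[
|\partial^r\ell(k\mu\nu)|\le C_rk^{r+2}\ell(k\mu\nu),\qquad
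|\partial^r\lambda_k|\le C_rk^{3r}\lambda_k,\qquad
|\partial^rp_k|\le C_rk^{4r}C^k .
\]
Thus $P$ converges and is smooth in $(u,h,\nu)$ for $|u|<1/C$.

Along this tail, $\dd z/\dd\phi=1/[\mu uP'(u)]\equiv N^-(\phi,\nu)$. We extend $N^-$ from unit vectors $\nu$ to all $\xi\ne0$ as a homogeneous function of degree one. It is even in each $\xi_j$. For $\phi$ close to $\phi_-$ it has the property
\begin{equation}
N>0,\qquad \frac{\partial N}{\partial\xi_j}=\xi_jN_j\quad\text{with smooth }N_j>0 .
\label{monotone}
\end{equation}
Indeed, $(\phi-\phi_-)N^-$ is smooth up to $\phi_-$. There it equals the function $s(\xi)$ defined by $\ell(\xi/s)=m_-^2$, which satisfies Eq. (\ref{monotone}) by implicit differentiation. The inequalities persist nearby because $(h,\nu)$ ranges over a compact set.

The right tail gives a function $N^+$ in the same way. The continuum function $|\xi|/\sqrt{2V(\phi)}$ also satisfies Eq. (\ref{monotone}), and it equals $N^\pm$ at $h=0$. We join the three functions by a fixed partition of unity in $\phi$. The result $N$ satisfies Eq. (\ref{monotone}) on $(\phi_-,\phi_+)$ and equals $N^\pm$ near $\phi_\pm$. The profile is defined by
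\begin{equation}
z=\int_{\phi_*}^{\Phi(z,\nu)}N(\phi,\nu)\,\dd\phi .
\label{profile}
\end{equation}
It has cubic symmetry in $\nu$, is even in $h$, and equals $K$ at $h=0$. For large $|z|$ it is a translate of an exact tail, so $\Phi-\phi_\pm$ decays at $\pm\infty$. Consequently the residual
\begin{equation}
R=V'(\Phi)-\Delta_h\Phi
\end{equation}
is localized and $O(h^2)$.

\subsection{Recovering the wall from one cell}

Put $y_k=\delta_k\Phi$. By Eq. (\ref{average}), $y_k$ is $\nu_k$ times a smooth positive function. Equation (\ref{profile}) gives the $d$ two-site relations
\begin{equation}
\nu_k=\int_0^{y_k}N(\Phi+hs,\nu)\,\dd s .
\label{twosite}
\end{equation}

The map $X=(\Phi,y_1,\dots,y_d)$ is one-to-one on $M$. Suppose that two points with normals $\nu\ne\nu'$ have the same image. Their components then have the same signs and zeros. Let $t$ be the largest ratio $\nu'_k/\nu_k$ of nonzero components. Since $\nu'\ne t\nu$, Eq. (\ref{monotone}) gives $N(\phi,\nu')<tN(\phi,\nu)$ for all $\phi$. For the maximizing index, Eq. (\ref{twosite}) then gives $|\nu_k'|<t|\nu_k|$, a contradiction. So the normals agree, and then $\Phi$ determines $z$.

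Next we differentiate Eq. (\ref{twosite}). Modulo multiples of $\dd\Phi$,
\begin{equation}
N(T_k\Phi,\nu)\,\dd y_k\equiv\dd\nu_k-\nu_k\sum_lt_{kl}\nu_l\,\dd\nu_l,\qquad
t_{kl}=\frac{\int_0^1N_l(\Phi+shy_k,\nu)\,\dd s}{\int_0^1N(\Phi+shy_k,\nu)\,\dd s}>0 .
\label{dy}
\end{equation}
By Euler's identity $\sum_l\nu_l^2N_l=N$, the matrix $\Pi_{kl}=t_{kl}\nu_l^2$ is stochastic. It has a strictly positive column, so it strictly contracts the quantity $\max_k x_k-\min_k x_k$. Its eigenvalue $1$ is therefore simple, and its stationary probability vector $\pi$ is smooth.

If a tangent vector is annihilated by $\dd\Phi$ and by all $\dd y_k$, Eq. (\ref{dy}) gives $\dd\nu_k=\nu_kx_k$ on it, with $x=\Pi x$. Then $x$ is constant, and $\sum_k\nu_k\dd\nu_k=0$ forces $x=0$. Since $\Phi_z>0$, the vector is zero. Thus $X$ embeds $M$ as a closed submanifold of $(\phi_-,\phi_+)\times\mathbb R^d$. In particular, every one-form on $M$ is a smooth combination of $\dd\Phi$ and the $\dd y_k$.

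The numbers $r_l=\sum_k\pi_kt_{kl}$ are positive and satisfy $\pi_l=r_l\nu_l^2$. If we multiply Eq. (\ref{dy}) by $r_k\nu_k$ and sum over $k$, the right-hand side cancels. Hence
\begin{equation}
\sum_kq_ky_k\,\dd y_k=q_0\,\dd\Phi,\qquad q_1,\dots,q_d>0,
\label{relation}
\end{equation}
with smooth coefficients.

It follows that, for any fixed $j$, every localized one-form can be written as
\begin{equation}
\dd F+f_0\,\dd\Phi+\sum_{k\ne j}f_k\,\dd y_k
\label{face}
\end{equation}
with localized functions $F$, $f_0$, $f_k$. To see this, expand the form in $\dd\Phi$ and all the $\dd y_k$, and write the unwanted term as $f\,\dd y_j=\dd(fy_j)-y_j\,\dd f$. After $\dd f$ is expanded in turn, $\dd y_j$ occurs only in the product $y_j\dd y_j$, which Eq. (\ref{relation}) eliminates. This representation will keep the interaction within one cell.

\subsection{Localizing the variational identity}

We first need to invert $A_j$. Put $a=h\nu_j$, and let $f$ decay at $+\infty$. For $a\ne0$, the equation $A_ju=f$ for a decaying $u$ is equivalent to $u(z+a)-u(z)=af'(z)$. Its unique solution is
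\begin{equation}
B_j^+f(z)=-|a|\sum_if'(z+i|a|),
\label{inverse}
\end{equation}
where $i\ge0$ for $a>0$ and $i\ge1$ for $a<0$. For $a=0$ we set $B_j^+=1$.

Since $|a|/(1-e^{-\kappa|a|})$ is bounded, $B_j^+$ preserves exponential bounds uniformly in $a$, with the loss of one derivative. The identity $B(a)-B(a')=B(a)[A(a')-A(a)]B(a')$ then shows that $B_j^+$ is continuous in $a$ and that $\partial_aB=-B(\partial_aA)B$. By iteration it is smooth in $a$, also at $a=0$. On affine functions of $z$ we define $B_j^+=1-(a/2)\partial_z$, which again inverts $A_j$. The mirror construction gives an inverse $B_j^-$ on functions decaying at $-\infty$. Both inverses commute with shifts, and
\begin{equation}
B_j^\pm f=f-\tfrac12h\nu_jf_z+O(h^2).
\label{Bexp}
\end{equation}
If $f$ vanishes near $\pm\infty$, so does $B_j^\pm f$.

Now let $g_b=T_{-b}\delta_b\Phi$. The discrete product rule gives
\[
\tfrac12\,\dd(\delta_b\Phi)^2=\delta_b(g_b\,\dd\Phi)-(\delta_bg_b)\,\dd\Phi .
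\]
Telescoping along the edges of a cell gives $\delta_b=\sum_jb_j\delta_jS_{bj}$, where the $S_{bj}$ are lattice shifts. Therefore
\begin{equation}
\dd E^0=R\,\dd\Phi+\sum_j\delta_j\beta_j,\qquad
\beta_j=\frac12\sum_bJ_bb_jS_{bj}(g_b\,\dd\Phi).
\label{variation}
\end{equation}
The forms $\beta_j$ decay at both ends. Let $\beta_j^z$ be the coefficient of $\dd z$ in $\beta_j$. We have $g_b=(b\cdot\nu)K'-\frac h2(b\cdot\nu)^2K''+O(h^2)$ and $\int K'K''\dd z=0$. With the normalization in Eq. (\ref{ref}), this yields
\[
\epsilon_j\equiv\sigma_0\nu_j-\int_{-\infty}^\infty\beta_j^z\,\dd z=O(h^2).
\]

Choose a smooth step $\chi(z)$, equal to $0$ for $z<-1$ and to $1$ for $z>1$, and define
\begin{equation}
G_j=\int_{-\infty}^z\beta^z_j\,\dd z'+\epsilon_j\chi,\qquad
U=\sum_j\delta_jG_j-E^0 .
\label{GU}
\end{equation}
Note that $G_j\to\sigma_0\nu_j$ at $+\infty$. The function $U$ tends to zero at both ends, and Eq. (\ref{variation}) gives $U_z=-R\Phi_z+\sum_j\epsilon_j\delta_j\chi'$. Hence $U$ is localized and $O(h^2)$. Moreover,
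\begin{equation}
\dd U+R\,\dd\Phi=\sum_j\delta_j(\eta_j+\epsilon_j\chi'\dd z),\qquad
\eta_j\equiv\dd G_j-\beta_j-\epsilon_j\chi'\dd z .
\label{prelocal}
\end{equation}

The forms $\eta_j$ are neither localized nor small, so we modify them by a lattice curl. They contain no $\dd z$. For fixed $\nu$ they can thus be treated as vector-valued functions of $z$, to which Eq. (\ref{average}) applies. Each $\eta_j$ decays at $-\infty$, and $\eta_j-\sigma_0\dd\nu_j$ decays at $+\infty$. So $I_j=\int_{-\infty}^z\eta_j\,\dd z'$ lies in the domains of both $B^-_k$ and $B^+_k$.

Consider $f=\sum_k\delta_kI_k$. By Eq. (\ref{prelocal}), $f_z=\sum_k\delta_k\eta_k$ is localized and $O(h^2)$. The limit of $f$ at $-\infty$ is zero, and its limit at $+\infty$ is $\sigma_0\sum_k\nu_k\dd\nu_k=0$. Hence $f$ is itself localized and $O(h^2)$. Put
\begin{equation}
\zeta_j=\eta_j-\sum_k\delta_k(\nu_kB_kI_j-\nu_jB_jI_k),\qquad
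B_k=(1-\chi)B_k^-+\chi B_k^+ .
\label{curl}
\end{equation}
The bracket is antisymmetric in $j,k$, so $\sum_j\delta_j\zeta_j=\sum_j\delta_j\eta_j$.

If every $B$ in Eq. (\ref{curl}) is replaced by $B^+$, or every $B$ by $B^-$, then Eq. (\ref{average}) and $\sum_k\nu_k^2=1$ reduce the right-hand side to $\nu_jB_j^\pm f$. The replacement changes nothing near $\pm\infty$, where $B_j^\pm f=0$. So $\zeta_j$ is localized. By Eq. (\ref{Bexp}), the replacement changes $\zeta_j$ only by $O(h^2)$ elsewhere. So $\zeta_j=O(h^2)$.

Finally, we write $\zeta_j+\epsilon_j\chi'\dd z$ in the form (\ref{face}), with functions $F_j$, $f_{j0}$, $f_{jk}$, and set $\tilde U=U-\sum_j\delta_jF_j$. Equation (\ref{prelocal}) becomes
\begin{equation}
\dd\tilde U=-R\,\dd\Phi+\sum_j\delta_j\Big(f_{j0}\,\dd\Phi+\sum_{k\ne j}f_{jk}\,\dd y_k\Big),
\label{local}
\end{equation}
where $\tilde U$ and all the coefficients are localized and $O(h^2)$.

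\subsection{The correction}

Let $y_{jk}=\delta_j\delta_k\Phi$ for ordered pairs $j\ne k$, and let $Y=(\Phi,y_k,y_{jk})$. Using the rule $\delta_j(f\,\dd g)=(\delta_jf)\,\dd g+(T_jf)\,\dd\delta_jg$, we bring Eq. (\ref{local}) to the form $\dd\tilde U=Q\cdot\dd Y$, with
\begin{equation}
Q_0=-R+\sum_j\delta_jf_{j0},\qquad
Q_k=T_kf_{k0}+\sum_{j\ne k}\delta_jf_{jk},\qquad
Q_{jk}=T_jf_{jk}.
\label{Q}
\end{equation}

We now regard $X$ and $Y$ as free variables, and construct $W(Y)$ with value $\tilde U$ and gradient $Q$ on the walls. Near each point of its image, the embedding of Section III B has a left inverse $p(X)\in M$, smooth also in $h$. The function
\[
\tilde U(p)+Q(p)\cdot[Y-Y(p)],\qquad p=p(X),
\]
has the required value on the walls. It also has the required gradient, because the terms containing $\dd p$ cancel by $\dd\tilde U=Q\cdot\dd Y$.

We multiply finitely many such functions by bump functions of $(h,X)$ and add them. The bump functions are chosen to sum to one near the image of the support of $(\tilde U,Q)$. The sum retains the value and gradient on all the walls, and it is affine in the $y_{jk}$. After a cutoff in these variables it reads
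\begin{equation}
W_n=h^2w_0(h,X_n)+h\sum_{j\ne k}w_{jk}(h,X_n)\,\tau(h\delta_j\delta_k\phi_n),\qquad
X_n=(\phi_n,\delta_1\phi_n,\dots,\delta_d\phi_n).
\label{W}
\end{equation}
The functions $w_0$ and $w_{jk}$ are smooth, with compact support in $(\phi_-,\phi_+)\times\mathbb R^d$. The function $\tau$ is smooth with compact support, and $\tau(s)=s$ on an open interval containing $0$ and all values of $hy_{jk}$ on the walls.

The adjoint of $\delta_k$ is $\delta_k^*=-T_k^{-1}\delta_k$. By Eq. (\ref{Q}), the force on a wall is
\begin{equation}
-D=R+Q_0+\sum_k\delta_k^*Q_k+\sum_{j\ne k}\delta_k^*\delta_j^*Q_{jk}=0 .
\end{equation}
This proves (iii). On the walls, $E=E^0+\tilde U=\sum_j\delta_j(G_j-F_j)$, so Eq. (\ref{tension}) with $c=\sigma_0\nu$ proves (iv). Property (ii) follows from Eq. (\ref{W}), since $\tau(hy)/h$ is smooth in $(h,y)$.

The total reference energy and the family of walls are invariant under the symmetries of the cell. Each image of $W$ under these symmetries therefore satisfies (ii)--(iv), and so does their average. The average also satisfies (i).

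The arguments $X_n$ and $h\delta_j\delta_k\phi_n$ are linear in the field, with coefficients bounded by $C/h$. The second derivatives of $W_n$ with respect to the field are thus bounded by $C/h$. For all configurations, and for distinct sites of one cell,
\begin{equation}
\Big|\frac{\partial D_n}{\partial\phi_m}-\frac{J_{m-n}}{h^2}\Big|\le\frac Ch .
\label{ferro}
\end{equation}
Sites that share no cell do not interact. This proves the second statement in (v).

\section{Nearest-neighbor model on the square lattice}

For $d=2$ and standard weights, we keep the profile (\ref{profile}) and look for a model
\begin{equation}
\ddot\phi_n=\frac1{h^2}\sum_{|m-n|=1}\int_{\phi_n}^{\phi_m}k(\phi_n,s)\,\dd s-V_h'(\phi_n),\qquad k(u,v)=k(v,u)>0 .
\label{bondmodel}
\end{equation}
It is ferromagnetic. Its energy density is $E=\sum_j\Psi(\phi,T_j\phi)$, where
\begin{equation}
\Psi(u,v)=\frac1{2h^2}\int_u^v\!\!\int_u^vk(s,t)\,\dd s\,\dd t+\frac{V_h(u)+V_h(v)}4 .
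\label{bond}
\end{equation}
Thus $k=-h^2\Psi_{uv}$ is the stiffness of a bond. The reference model has $k=1$ and $V_h=V$.

Write $\nu=(\cos\alpha,\sin\alpha)$ and $u_j^\pm=\Phi(z\pm h\nu_j/2,\nu)$. The form $h^{-1}\dd u_j^-\wedge\dd u_j^+$ is a shift of $\dd\Phi\wedge\dd y_j$, and shifts preserve $\dd z\wedge\dd\alpha$. By Eq. (\ref{relation}) and the embedding property, the pair $(\dd\Phi\wedge\dd y_1,\dd\Phi\wedge\dd y_2)$ is a nowhere vanishing multiple of $(-q_2y_2,q_1y_1)\,\dd z\wedge\dd\alpha$. Therefore
\begin{equation}
\frac{\dd u_1^-\wedge\dd u_1^+}h=-\nu_2a_1\,\dd z\wedge\dd\alpha,\qquad
\frac{\dd u_2^-\wedge\dd u_2^+}h=\nu_1a_2\,\dd z\wedge\dd\alpha ,
\label{a}
\end{equation}
with smooth nonvanishing $a_j$. At $h=0$ we have $a_j=K'^2$, so $a_j>0$ throughout. Both functions are even in $h$, $\nu_1$ and $\nu_2$, and they are exchanged by $\nu_1\leftrightarrow\nu_2$.

The residual of Eq. (\ref{bondmodel}) on the walls is $R_\Psi=\sum_j[\Psi_u(\Phi,T_j\Phi)+\Psi_v(T_j^{-1}\Phi,\Phi)]$. Put $\Omega_j=k(\Phi,T_j\Phi)\,\dd\Phi\wedge\dd y_j$ and $k_j=k(u_j^-,u_j^+)$, and let $\bar A_j=T_j^{-1/2}A_j$ be the centered average. Then
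\begin{equation}
\dd R_\Psi\wedge\dd\Phi=\sum_j\frac{1-T_j^{-1}}h\,\Omega_j
=\nu_1\nu_2\,\partial_z\big[\bar A_2(k_2a_2)-\bar A_1(k_1a_1)\big]\,\dd z\wedge\dd\alpha .
\label{symplectic}
\end{equation}
When $R_\Psi=0$, this is the discrete multisymplectic conservation law \cite{MPS}. We use it in the opposite direction. Since the two averages commute, the right-hand side vanishes if
\begin{equation}
k_1=\frac{\bar A_2\rho}{a_1},\qquad k_2=\frac{\bar A_1\rho}{a_2}
\label{k}
\end{equation}
for some function $\rho$ on $M$.

To obtain $k=1$ near the vacua, we take $\rho$ equal to $\rho_\pm=T_2^{1/2}B_2^\pm a_1$ near $\pm\infty$. Then $\bar A_2\rho_\pm=a_1$. The tails solve the reference model, so Eq. (\ref{symplectic}) and decay give $\bar A_1a_1=\bar A_2a_2$ for large $|z|$; the case $\nu_1\nu_2=0$ follows by continuity. Inverting $\bar A_2$, we find that $\bar A_1\rho_\pm=a_2$ near $\pm\infty$. There $\rho_\pm$ consequently has the symmetry of the square. It is also even in $h$ and equals $K'^2$ at $h=0$.

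These functions are positive far out. Substituting the left tail $\phi_-+P(Ce^{\mu z})$ into Eq. (\ref{a}) gives
\[
a_1=\gamma e^{2\mu z}+O(e^{3\mu z}),\qquad \gamma=-\mu C^2\,\frac{\partial_\alpha(\mu\nu_1)}{\nu_2},
\]
uniformly and together with $z$-derivatives. The curve $\mu\nu$ is a level curve of $\ell$, whose normal has components that are positive multiples of $\nu_1$ and $\nu_2$. Hence $\gamma$ is smooth and positive. By Eq. (\ref{inverse}),
\[
\rho_-=\gamma\,\frac{h\mu\nu_2}{\sinh(h\mu\nu_2)}\,e^{2\mu z}+O(e^{3\mu z})>0
\]
for large negative $z$, uniformly in $h$ and $\alpha$. The right tail is treated in the same way.

Let $0\le\chi_\pm(z)\le1$ be cutoffs equal to one near $\pm\infty$, and set
\begin{equation}
\rho=\chi_-\rho_-+\chi_+\rho_++\lambda(h,\alpha)(1-\chi_--\chi_+)K'^2,\qquad
\int_{-\infty}^\infty\rho\,\dd z=\sigma_0 .
\label{rho}
\end{equation}
The cutoffs are placed so far out that the properties above hold on their supports and that the first two terms have total integral less than $\sigma_0$. The normalization then determines $\lambda>0$, which is even in $h$ and equals $1$ at $h=0$. The functions (\ref{k}) are now positive, and $\log k_j$ is localized and $O(h^2)$.

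We must check that they come from one function of the two ends of a bond. The quantities $x=(u_1^-+u_1^+)/2$, $y=(u_1^+-u_1^-)/h$ and $k_1$ are even in $\nu_2$. A smooth function that is even in one variable is a smooth function of its square \cite{Whitney}. So all three are smooth in $(h,z,\nu_1)$ for $-1\le\nu_1\le1$.

By Eq. (\ref{a}), $\dd x\wedge\dd y=\dd u_1^-\wedge\dd y=a_1\,\dd z\wedge\dd\nu_1$. In particular, $y$ increases strictly with $\nu_1$ at fixed $u_1^-$. Thus $(x,y)$ embeds the strip $\mathbb R\times[-1,1]$ as a lens-shaped region with its tips at the vacua. On this region $h^{-2}\log k_1$ is smooth up to the boundary, even in $y$, and zero near the tips. We extend it to a smooth function of $(h,x,y)$, even in $y$, with compact support in the set $\phi_-<x\pm hy/2<\phi_+$. This defines a symmetric $k(u,v)>0$. The symmetry $\nu_1\leftrightarrow\nu_2$ ensures that it also reproduces $k_2$.

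Rescaling the integration variables in Eq. (\ref{bond}) to the unit square shows that the contribution of $k-1$ is $h^2$ times a smooth function of $(h,x,y)$. It vanishes near the vacua. With $V_h=V$ for the moment, the residual $R_\Psi$ is therefore localized and $O(h^2)$. By Eq. (\ref{symplectic}), it is independent of $\alpha$ at fixed $\Phi$, that is, $R_\Psi=r(\Phi)$. Furthermore,
\[
\int_{\phi_-}^{\phi_+}r\,\dd\phi=\sum_j\int_{-\infty}^\infty\partial_z\Psi(\Phi,T_j\Phi)\,\dd z=0 .
\]
Hence $V_h=V-\int_{\phi_-}^\phi r$ equals $V$ near both vacua, and it cancels the residual for all walls at once. This gives (i)--(iii).

For the tension, take the final $\Psi$ and put $\beta_j=h\Psi_v(T_j^{-1}\Phi,\Phi)\,\dd\Phi$. Then $\dd E=\sum_j\delta_j\beta_j$, so Eq. (\ref{tension}) applies with $c_j=\int\beta_j^z\,\dd z$. We also have $\dd\beta_j=-T_j^{-1}\Omega_j$. Integrating this over $z$, and using Eqs. (\ref{k}) and (\ref{rho}), we obtain
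\begin{equation}
\frac{\dd c}{\dd\alpha}=(-\nu_2,\nu_1)\int\rho\,\dd z=\sigma_0\frac{\dd\nu}{\dd\alpha}.
\label{stiff}
\end{equation}
Thus $\sigma=\sigma_0+c^0\cdot\nu$ with a constant vector $c^0$. Since $\sigma$ is unchanged by $\nu\to-\nu$, we have $c^0=0$. This proves (iv) for the bond model and completes the proof of (v).

\section{Connection with previously reported models}

For fixed $\nu$ and $k$, Eq. (\ref{twosite}) is a two-site problem of the type introduced in \cite{DKY}, with continuum limit $\partial_k\phi=\nu_k\sqrt{2V}$. If only one normal is of interest, one can split $V=\sum_k\nu_k^2V$ and use a one-dimensional scheme with a prescribed profile along each axis. The resulting lattice depends on that normal, as in \cite{Finel}. In our models the normal is a parameter of the solution only.

For $d=1$ the residual $R$ is automatically a function of $\Phi$ and can be absorbed into $V$. This is the inverse method of \cite{FZK}. Section IV chooses the bond stiffness so that the same step becomes possible in two dimensions. The identity $E=\sum_j\delta_jG_j$ on the walls is the counterpart of the telescoping Bogomol'nyi energy of \cite{Speight}.

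The dependence of $\Phi$ on $\nu$ is necessary, in the following sense. Suppose that a finite-range force, Hamiltonian or not, is differentiable at $\phi_-$ and vanishes on $K(z+h\nu\cdot n)$ for all $z$ and $\nu$. Let $C_b$ be the coefficients of its linearization. The limit $z\to-\infty$ gives
\begin{equation}
\sum_bC_b\,e^{m_-hb\cdot\nu}=0\qquad\text{for all }|\nu|=1 .
\end{equation}
Restrict $\nu$ to a great circle in whose plane the vectors $b$ have distinct projections, and continue analytically in the angle $\alpha$. As $e^{i\alpha}\to\infty$ along a generic ray, the exponentials have distinct growth rates. Hence all $C_b$ vanish, and the lattice has no linear restoring force.

So for $d\ge2$, a scheme that keeps the continuum profile in all directions, as that of \cite{Fleck} does, cannot have an ordinary linearization at the vacuum. A similar obstruction underlies the pollution effect for the Helmholtz equation \cite{BS}.

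\section{Application to the $\phi^4$ model}

Let $V=(1-\phi^2)^2/4$, so that $K=\tanh(z/\sqrt2)$ and $\sigma_0=2\sqrt2/3$. With standard weights the decay rate is determined by
\begin{equation}
\sum_j\sinh^2s_j=\frac{h^2}2,\qquad s_j=\frac{h\mu\nu_j}2 .
\label{s}
\end{equation}
The smooth models follow from Eq. (\ref{recursion}) with ${\cal V}(w)=w^3-3w^2$. For $d=2$ the series and the cutoffs can be avoided, at the price of a force that is only Lipschitz continuous.

Take $\Phi=\tanh\theta$ with $\theta=\mu z/2$, so that the walls are
\begin{equation}
\phi_n=\tanh(\theta+s_1n_1+s_2n_2).
\label{tanh}
\end{equation}
Along the curve (\ref{s}),
\[
\frac{\dd s}{\dd\alpha}=t\,(-\sinh2s_2,\ \sinh2s_1),\qquad
t=\frac{s_1^2+s_2^2}{s_1\sinh2s_1+s_2\sinh2s_2}.
\]
Equation (\ref{a}) then gives $a_1=\mu^2t\,(1-u^2)(1-v^2)\sinh(2s_2)/(4s_2)$, where $u,v=\tanh(\theta\mp s_1/2)$. We choose
\begin{equation}
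\rho=\frac{\mu^2t}2\big(\sech^4\theta+\Lambda\sech^6\theta\big),\qquad
\Lambda=\frac54\Big(\frac1{\sqrt2\,\mu t}-1\Big).
\end{equation}
Then $\int\rho\,\dd z=\mu t(4/3+16\Lambda/15)=\sigma_0$. Since $\mu\le\sqrt2$ and $t\le1/2$, we have $\Lambda\ge0$. Equation (\ref{k}) becomes
\begin{equation}
k(u,v)=\frac{2}{(1-u^2)(1-v^2)\sinh2s_2}\int_{\theta-s_2/2}^{\theta+s_2/2}\big(\sech^4x+\Lambda\sech^6x\big)\,\dd x .
\label{kphi4}
\end{equation}
Here $\theta=(\artanh u+\artanh v)/2$ and $s_1=\artanh v-\artanh u$. The value of $s_2$ is found from Eq. (\ref{s}), its sign being immaterial, and $\mu=2|s|/h$. This defines a positive elementary function on the convex lens $|v-u|\le\vartheta(1-uv)$, $|u|,|v|<1$, where $\vartheta=h/\sqrt{2+h^2}$. The on-site force is read off from the wall with $s_2=0$:
\begin{equation}
V_h'(\phi)=\frac1{h^2}\sum_\pm\int_\phi^{(\phi\pm\vartheta)/(1\pm\vartheta\phi)}k(\phi,v)\,\dd v,\qquad |\phi|\le1 .
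\label{Vphi4}
\end{equation}
It is odd, so we can set $V_h(\pm1)=0$, and $V_h=V$ for $|\phi|>1$.

One can check directly that every wall (\ref{tanh}) solves Eq. (\ref{bondmodel}). Differentiate the sum of the four bond integrals with respect to $\alpha$ at fixed $\phi_n=\tanh\theta$, and multiply by $\sech^2\theta$. Let $\Gamma'=2(\sech^4+\Lambda\sech^6)$. The two bonds along the second axis give
\[
t\Big[\Gamma\Big(\theta+\frac{s_1+s_2}2\Big)-\Gamma\Big(\theta+\frac{s_1-s_2}2\Big)
-\Gamma\Big(\theta-\frac{s_1-s_2}2\Big)+\Gamma\Big(\theta-\frac{s_1+s_2}2\Big)\Big].
\]
The two bonds along the first axis give the same expression with the opposite sign. The total bond force is thus independent of $\alpha$, and Eq. (\ref{Vphi4}) balances it. By Eq. (\ref{stiff}), the tension is $2\sqrt2/3$ for every $h$, position and orientation.

Near a tip of the lens, $k-1$ is $e^{-2|\theta|}$ times a smooth function of $(e^{-2|\theta|},s_1)$. Since $1-u^2$ and $1-v^2$ are of order $e^{-2|\theta|}$, the gradient of $k$ is bounded. The walls use only values of $k$ on the lens, so outside it we take any symmetric Lipschitz extension with the same upper and lower bounds. Then $|k-1|\le Ch^2$ for small $h$, and the continuum limit is the $\phi^4$ equation. Also $k(\pm1,\pm1)=1$ and $V_h''(\pm1)=2$, so the vacuum has the standard spectrum $\omega^2=2+4h^{-2}\sum_j\sin^2(\kappa_j/2)$.

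The walls parallel to an axis satisfy $(v-u)^2/h^2=(1-u^2)(1-v^2)/2$, which is one of the two-site first integrals of \cite{DKY}.

\section{Stability and depinning}

We now derive the physical consequences analytically. Fix $\nu$ and denote the wall (\ref{wall}) by $\phi^z$. Differentiation with respect to $z$ gives a positive Goldstone mode $g_n=\partial_z\phi_n^z$. For a finitely supported perturbation $g_nf_n$, the second variation of $\sum_nE_n$ therefore equals
\begin{equation}
\sum_{\{n,m\}}\frac{\partial D_n}{\partial\phi_m}\,g_ng_m(f_n-f_m)^2 ,
\end{equation}
where the sum is over pairs of distinct sites. In a ferromagnetic model this is nonnegative, so no wall has an exponentially growing mode.

The same conclusion holds for all admissible weights, including the standard ones, when $h$ is small. Indeed, $\Phi_{zz}/\Phi_z$ is bounded, so the $g_n$ are comparable within a cell. By Eq. (\ref{ferro}), nearest neighbors have positive coefficients of order $h^{-2}$, while any negative coefficient is of order $h^{-1}$ at most. The negative terms are absorbed by applying the Cauchy-Schwarz inequality along the edges of the cell.

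For ferromagnetic models, including that of Section VI, there are two nonlinear statements as well. Both use the sliding argument familiar from the theory of minimal foliations \cite{Moser}.

First, {\it each wall is a ground state}. It is the unique minimizer of the energy among configurations with values in $[\phi_-,\phi_+]$ that agree with it outside a given finite set. Let $\psi$ be such a minimizer for the wall $\phi^{z_0}$. Let $z\in[z_0,\infty]$ be the least value with $\psi\le\phi^z$, where $\phi^\infty\equiv\phi_+$. If $z>z_0$, the two configurations touch, and all contact sites lie in the finite set. At a contact site $\psi_n$ can be lowered, so minimality gives $D_n(\psi)\ge0=D_n(\phi^z)$. Strict monotonicity of $D_n$ then makes all nearest neighbors of $n$ contact sites. The contact set would be the whole lattice, which is impossible. Hence $\psi\le\phi^{z_0}$, and the opposite inequality follows in the same way.

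Second, {\it the depinning field is zero in every direction}. Add a constant force ${\cal F}>0$ to Eq. (\ref{model}). Let $\psi\ge\phi_-$ be a static solution with $\liminf\psi_n\ge\phi_+$ as $\nu\cdot n\to+\infty$. We claim that $\psi\ge\phi_+$ everywhere.

Otherwise the continuous function $\sup_n(\phi_n^z-\psi_n)$ is positive for large $z$, while its upper limit as $z\to-\infty$ is at most zero. It thus takes any sufficiently small value $\varepsilon>0$. For that $z$ we have $\psi\ge\phi^z-\varepsilon$ at all sites, and $|\psi_n-\phi_n^z|\le\varepsilon$ at some site $n$. Monotonicity and Lipschitz continuity of the force give
\[
-{\cal F}=D_n(\psi)\ge D_n(\phi^z)-C\varepsilon=-C\varepsilon ,
\]
which fails for small $\varepsilon$. This proves the claim.

A weak field ${\cal F}>0$ moves both vacua slightly upward. The claim therefore excludes every static planar front that joins the displaced vacua and takes values between them. The case ${\cal F}<0$ is symmetric.

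\section{Conclusions}

The construction of static PNp-free Klein-Gordon lattices has been extended from chains to any dimension, with energy conservation and for all wall orientations simultaneously. In the resulting models the energy of a planar wall depends neither on its position nor on its orientation, and it equals the continuum value at any lattice spacing. Pinning and anisotropy of the tension are thus both removed by a smooth $O(h^2)$ correction on the unit cell, which is inactive near the vacua.

On the square lattice, a nearest-neighbor ferromagnetic model achieves this for every spacing. Its walls are ground states and have zero depinning field. For $d\ge3$, existence and isotropy hold for every spacing, but stability has been shown only for small $h$. The two nonlinear statements of Section VII then also require all $J_b>0$.

It remains open whether pair interactions suffice in three dimensions. It would also be interesting to determine how curved walls move in these lattices.

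\begin{thebibliography}{99}
\bibitem{BK} O. M. Braun and Yu. S. Kivshar, {\it The Frenkel-Kontorova Model} (Springer, Berlin, 2004).
\bibitem{CMV} J. W. Cahn, J. Mallet-Paret, and E. S. Van Vleck, SIAM J. Appl. Math. {\bf 59}, 455 (1998).
\bibitem{HMP} A. Hoffman and J. Mallet-Paret, J. Dyn. Diff. Equat. {\bf 22}, 79 (2010); arXiv:0811.0093.
\bibitem{FM} W. M. Feldman and P. S. Morfe, arXiv:2108.00558.
\bibitem{Speight} J. M. Speight and R. S. Ward, Nonlinearity {\bf 7}, 475 (1994); J. M. Speight, Nonlinearity {\bf 10}, 1615 (1997); {\bf 12}, 1373 (1999).
\bibitem{FZK} S. Flach, Y. Zolotaryuk, and K. Kladko, Phys. Rev. E {\bf 59}, 6105 (1999).
\bibitem{Kev} P. G. Kevrekidis, Physica D {\bf 183}, 68 (2003).
\bibitem{DKY} S. V. Dmitriev, P. G. Kevrekidis, and N. Yoshikawa, J. Phys. A {\bf 38}, 7617 (2005); arXiv:nlin/0506001.
\bibitem{BOP} I. V. Barashenkov, O. F. Oxtoby, and D. E. Pelinovsky, Phys. Rev. E {\bf 72}, 035602(R) (2005).
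\bibitem{Review} S. V. Dmitriev and P. G. Kevrekidis, arXiv:1810.10779.
\bibitem{SK} H. Susanto and N. Karjanto, arXiv:2512.22276.
\bibitem{Finel} A. Finel, Y. Le Bouar, B. Dabas, B. Appolaire, Y. Yamada, and T. Mohri, Phys. Rev. Lett. {\bf 121}, 025501 (2018).
\bibitem{Fleck} M. Fleck, F. Schleifer, and U. Glatzel, arXiv:1910.05180.
\bibitem{OPB} O. F. Oxtoby, D. E. Pelinovsky, and I. V. Barashenkov, Nonlinearity {\bf 19}, 217 (2006).
\bibitem{MPS} J. E. Marsden, G. W. Patrick, and S. Shkoller, Commun. Math. Phys. {\bf 199}, 351 (1998).
\bibitem{Whitney} H. Whitney, Duke Math. J. {\bf 10}, 159 (1943).
\bibitem{BS} I. M. Babu\v{s}ka and S. A. Sauter, SIAM J. Numer. Anal. {\bf 34}, 2392 (1997).
\end{thebibliography}

\end{document}
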